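\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\sog}{\mathbf{SO}}
\newcommand{\sug}{\mathbf{SU}}
\newcommand{\slg}{\mathbf{SL}}
\newcommand{\spg}{\mathbf{Sp}}
\newcommand{\soa}{\mathfrak{so}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\la}{\mathfrak{l}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bgw}{{\textstyle\bigwedge}}
\newcommand{\ten}{\Upsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
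\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}

\begin{document}
\title[Nearly integrable SO(3) geometry]{Nearly integrable SO(3) geometry
with and without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nearly integrable irreducible $\sog(3)$ structures on
5-manifolds. Every such structure is shown to be real analytic, and its
germ at a point is fixed by 120 numbers subject to algebraic relations.
We finish the classification of the locally homogeneous structures: the
examples of Bobie\'nski and Nurowski exhaust them.

The structures with torsion in $\bgw^2_3$ are classified with no
assumption of symmetry. They are the local quotients of open subsets of
the Lagrangian Grassmannian of $\bbR^6$ by 1-parameter subgroups of
$\spg(6,\bbR)$. We determine the complete ones. The compact simply
connected ones form a 3-parameter family on the Wu space
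$\sug(3)/\sog(3)$, and only its torsion-free members are locally
homogeneous.

We also construct a complete inhomogeneous structure with torsion in
$\bgw^2_7$, and structures with no infinitesimal symmetry at all.

\vskip5pt\centerline{\small\textbf{MSC classification}: 53C10, 53B15, 53C30}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Wu space $M_+=\sug(3)/\sog(3)$, its dual $M_-=\slg(3,\bbR)/\sog(3)$
and the flat space $M_0=\bbR^5$ carry a parallel cubic form $\ten$, whose
stabiliser is the irreducible $\sog(3)\subset\sog(5)$. Bobie\'nski and
Nurowski \cite{BN} studied Riemannian 5-manifolds $(M,g,\ten)$ with a
cubic form of the same algebraic type. They call the structure
\emph{nearly integrable} if $(\nabla^{LC}_v\ten)(v,v,v)=0$ for all $v$.
This holds exactly when there is an $\soa(3)$ connection with skew
symmetric torsion $T$. This \emph{characteristic connection} $\nabla$ is
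unique, and $T$ has two irreducible components, in $\bgw^2_3$ and
$\bgw^2_7$.

The classification in \cite{BN} covers transitive symmetry groups of
dimension $d>5$. For $d=5$ it covers flat $\nabla$ and torsion in
$\bgw^2_3$, and a family of examples with torsion in $\bgw^2_7$ is given.
Chiossi and Fino \cite{CF} classified the left invariant structures whose
connection respects a certain splitting of the Lie algebra. Agricola,
Becker-Bender and Friedrich \cite{ABF} described the geometry of several
examples with $d=6$. Thus the homogeneous classification remained
unfinished. Moreover, all the examples in these papers are locally
homogeneous, and we know of no other published ones. One may therefore
ask whether homogeneity is automatic. Fino and Nurowski \cite{FN} raise a
question of this kind for a related geometry in dimension nine.

We settle both matters. Our tool is a description of the torsion as a
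cubic form on $\bbR^3$ which is conserved along certain geodesics. It
shows that near integrability is a system of finite type (Theorem
\ref{th:finite}), and it gives the full list of locally homogeneous
structures (Theorem \ref{th:hom}). Homogeneity is not automatic. We find
all structures with torsion in $\bgw^2_3$ (Theorem \ref{th:local}), and
then all the complete simply connected ones (Theorem \ref{th:global}).
Among them are inhomogeneous structures on the Wu space. Homogeneity also
fails for complete structures with torsion in $\bgw^2_7$, and in general
there need not be a single infinitesimal symmetry (Theorem
\ref{th:further}). We do not obtain an explicit list of the inhomogeneous
structures with torsion outside $\bgw^2_3$. For these we prove only that
the germs are parametrised by a finite-dimensional real algebraic set.

The work closest to Section \ref{sec:three} is that of Godli\'nski and
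Nurowski \cite{GN} on $\mathbf{GL}(2,\bbR)$ Weyl geometries of signature
$(3,2)$. They obtain inhomogeneous Weyl geometries with torsion in the
3-dimensional representation from fifth order ODEs. They also treat the
case of a closed Weyl form, which is the split analogue of our type
$\bgw^2_3$. What Section \ref{sec:three} adds is the integration by means
of $\spg(6,\bbR)$ and the global classification. The idea of dividing a
flag manifold by a 1-parameter group comes from the work of Bryant
\cite{Br} on Bochner--K\"ahler metrics and of Cahen and Schwachh\"ofer
\cite{CS} on special symplectic connections. The deformation used in
Section \ref{sec:further} is modelled on the Yang--Baxter $\sigma$-models
of Klim\v{c}\'ik \cite{Kl} and of Delduc, Magro and Vicedo \cite{DMV}.

Manifolds are smooth and connected. Tensor fields are regarded as
equivariant functions on the bundle $P$ of adapted frames, and all
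products are extended complex bilinearly. For matrices, $[x,y]=xy-yx$ and
$\{x,y\}=xy+yx$.

\section{The torsion as a cubic form}

Let $V$ be the space of real symmetric trace-free $3\times3$ matrices,
with $\langle x,y\rangle=\frac12\tr(xy)$ and
$\ten(x,x,x)=\frac{3\sqrt3}{2}\det x$. For $n\in\bbR^3$ let $\hat n$ be
the matrix with $\hat nm=n\times m$, and put
\[
E_nx=[\hat n,x],\qquad N(n)=nn^T-\tfrac13(n\cdot n)I .
\]
Composition with $N$ identifies linear forms on $V$ with harmonic
quadratic polynomials in $n$. The kernel of the commutator
$\bgw^2V\to\soa(3)$ is $\bgw^2_7$. Being irreducible, it is spanned by
the $a\wedge b$ with $[a,b]=0$.

Given an oriented orthonormal basis $(n_1,n_2,n_3)$ of $\bbR^3$, we write
$n=\sum\zeta_in_i$, $H_i=N(n_i)$ and $S_i=n_jn_k^T+n_kn_j^T$, where
$\{i,j,k\}=\{1,2,3\}$. Then $H_1+H_2+H_3=0$ and, cyclically,
\begin{gather*}
E_{n_3}H_1=-E_{n_3}H_2=S_3,\qquad E_{n_3}S_3=2(H_2-H_1),\\
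E_{n_3}S_1=-S_2,\qquad E_{n_3}S_2=S_1 .
\end{gather*}
It follows that for every linear map $\gamma:V\to\bbR^3$
\begin{equation}\label{eq:delta}
E_{\gamma(H_1)}H_2-E_{\gamma(H_2)}H_1=\sum_i\big(\gamma(H_i)\cdot n_i\big)S_i .
\end{equation}

The 3-vector $H_1\wedge H_2\wedge S_3$ is invariant under rotations about
$n_3$. So a 3-form $T$ on $V$ defines a function on the unit sphere,
\[
\tau(n_3)=T(H_1,H_2,S_3).
\]
This 3-vector is a multiple of $\theta^1\wedge\theta^2\wedge\theta^4$ in
the notation of \cite{BN}, and it is of neither pure type
\cite[\S6.2]{BN}. Hence the equivariant map $T\mapsto\tau$ is an
isomorphism onto the spherical harmonics of degrees 1 and 3. We extend
$\tau$ to a cubic form
\[
\tau=h+(n\cdot n)\,\ell,\qquad h\text{ harmonic},\quad\ell\text{ linear}.
\]
Then $T\in\bgw^2_3$ iff $h=0$, and $T\in\bgw^2_7$ iff $\ell=0$.

Define the vector $T(x,y)$ by $\langle T(x,y),z\rangle=T(x,y,z)$. Since
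$T(H_1,H_2)=\sum\tau(n_i)S_i$, formula \eqref{eq:delta} gives the
following.

\begin{lemma}\label{lem:T}
If $\gamma(N(n))\cdot n=\tau(n)$ for all $n$, then
$T(a,b)=E_{\gamma(a)}b-E_{\gamma(b)}a$ for all commuting
$a,b\in V\otimes\bbC$.
\end{lemma}

Now let $T$ be the torsion of a nearly integrable structure, and write
the curvature of $\nabla$ as $E_{K(x,y)}$ with $K(x,y)\in\bbR^3$.

\begin{lemma}\label{lem:B}
For commuting $a,b\in V\otimes\bbC$ we have
\begin{equation}\label{eq:B}
E_{K(a,b)}a=-(\nabla_aT)(a,b).
\end{equation}
In particular,
\begin{align}
(\nabla_{N(n)}\tau)(n)&=0,\label{eq:cons}\\
K(H_1,H_2)\cdot n_3&=-(\nabla_{H_1}\tau)(n_3).\label{eq:K3}
\end{align}
\end{lemma}

\begin{proof}
Evaluate the first Bianchi identity
\[
\mathfrak S\,E_{K(x,y)}z=\mathfrak S\big((\nabla_xT)(y,z)+T(T(x,y),z)\big)
\]
on $(a,b,z)$ and pair it with $a$. As
$\langle E_ma,a\rangle=\langle E_mb,a\rangle=0$ for all $m$, the left side
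gives $-\langle E_{K(a,b)}a,z\rangle$. The term quadratic in $T$ is a
4-form, so it drops out, and the right side gives $(\nabla_aT)(a,b,z)$.
The last two formulae are the $S_3$-components of \eqref{eq:B} for
$(a,b)=(H_3,H_1)$ and $(H_1,H_2)$.
\end{proof}

\section{Prolongation}

Let $\delta$ act on polynomials $F(x,n)$ on $V\times\bbR^3$ as the
derivative with respect to $x$ in the direction $N(n)$. Let $Z^d_k$ be
its kernel on polynomials of degree $k$ in $x$ and $d$ in $n$.

\begin{lemma}\label{lem:Z}
The dimensions of $Z^3_0,\dots,Z^3_3$ are $10,29,45,35$, those of
$Z^1_0,Z^1_1$ are $3,5$, and $Z^d_k=0$ for $k>d$.
\end{lemma}

\begin{proof}
We complexify. For $0\ne n\in\bbC^3$ the operator $E_n$ has rank 4,
because every nonzero element of $\mathfrak{sl}(2,\bbC)$ has a
1-dimensional kernel in this representation. Its kernel is spanned by
$N(n)$, and its image is $N(n)^\perp$. The spaces $N(n)^\perp$ thus form
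a bundle $\mathcal N$ on $\bbC P^2$ with a resolution
\[
0\to\cO(-3)\to V\otimes\cO(-1)\to\mathcal N\to0 ,
\]
and $Z^d_k\otimes\bbC=H^0(S^k\mathcal N\otimes\cO(d))$. Taking symmetric
powers we get
\[
0\to S^{k-1}V\otimes\cO(d-k-2)\to S^kV\otimes\cO(d-k)\to
S^k\mathcal N\otimes\cO(d)\to0 .
\]
Line bundles on $\bbC P^2$ have no $H^1$, so the sequence of global
sections is exact, and the dimensions follow.
\end{proof}

Let $\hat K_0(x,y)=[x,y]$. By \cite[\S4.3]{BN}, the solutions of
$\mathfrak S\,E_{K(x,y)}z=0$ are the multiples of $K_0$. Let $sK_0$ be the
orthogonal projection of the curvature on this line; $s$ is a constant
multiple of the scalar curvature of $\nabla$. The first Bianchi identity
then gives
\begin{equation}\label{eq:K}
K=sK_0+(\text{linear in }\nabla T)+(\text{quadratic in }T).
\end{equation}
Let $a_k$ be the orthogonal projection on $Z^3_k$ of the symmetrised
derivative $(x,n)\mapsto(\nabla^k_{x,\dots,x}\tau)(n)$. By Lemma
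\ref{lem:Z} we obtain an equivariant map
\[
\ba=(a_0,a_1,a_2,a_3,s):P\to\bbR^{120}.
\]

\begin{theorem}\label{th:finite}
\begin{enumerate}
\item Every nearly integrable structure is real analytic in geodesic
normal coordinates.
\item Two adapted frames, of the same or of different nearly integrable
structures, are related by a local equivalence iff $\ba$ takes the same
value at them. The rank of $\der\ba$ is constant, and the local symmetry
algebra has dimension $8-\operatorname{rank}\der\ba$.
\item The values of $\ba$ on all nearly integrable structures form a real
algebraic set $\mathcal X\subset\bbR^{120}$. The equivalence classes of
germs are thus parametrised by $\mathcal X/\sog(3)$.
\item For structures with $\tau=(n\cdot n)(\sigma\cdot n)$, i.e.\ with
$T\in\bgw^2_3$, statement {\rm(2)} holds with $\ba$ replaced by
$(\sigma,\nabla\sigma,s)\in Z^1_0\oplus Z^1_1\oplus\bbR=\bbR^9$.
\end{enumerate}
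\end{theorem}

\begin{proof}
All polynomials below are independent of the structure. Insert
\eqref{eq:K} in the second Bianchi identity. This expresses
$\der s\wedge K_0$ as a polynomial in $s,\tau,\nabla\tau,\nabla^2\tau$.
The components of $K_0$ are 2-forms of rank 4, so $\der s$ is itself such
a polynomial. Hence $\nabla^jK$ is a polynomial in $s$ and the
$\nabla^i\tau$ with $i\le j+1$.

We claim that $\nabla^k\tau$ is a polynomial in $s,a_0,\dots,a_k$. For
$k=1$, \eqref{eq:cons} says that $\nabla\tau=a_1$. For $k\geq2$, the Ricci
identities show that $\nabla^k\tau$ differs from its symmetrisation
$\tau_k$ by a polynomial in the $\nabla^j\tau$, $j\le k-1$, and the
$\nabla^jK$, $j\le k-2$. By induction this is a polynomial in
$s,a_0,\dots,a_{k-1}$. Differentiating \eqref{eq:cons} $k-1$ times, we
see that $\delta\tau_k$ is such a polynomial too. So is $\tau_k-a_k$,
since $\delta$ is injective on the orthogonal complement of $Z^3_k$. This
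proves the claim.

Let $(\omega^i)$ be the coframe on $P$ made of the solder form and the
characteristic connection form. Since $a_4=0$, we have a closed system
\begin{equation}\label{eq:closed}
\der\omega^i=\tfrac12c^i_{jk}(\ba)\,\omega^j\wedge\omega^k,\qquad
\der\ba=F_i(\ba)\,\omega^i,
\end{equation}
with polynomial $c^i_{jk}$ and $F_i$. We now argue as in Cartan's method
(cf.\ \cite[Appendix]{Br}). Let $X_i$ be the dual vector fields. Take as
coordinates near $p\in P$ the numbers $x^i$ for which the time-one flow
of $x^iX_i$ carries $p$ to the given point. Along each ray,
\eqref{eq:closed} is a polynomial system of ODEs for $\ba$ and the
coefficients of $\omega^i$. So these are analytic in $x$, and their
Taylor coefficients are polynomials in $\ba(p)$. This gives (1) and the
first part of (2). The map $\ba$ intertwines the flows of $X_i$ and
$F_i$, so its rank is constant. Local symmetries act freely on $P$ and
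transitively on the fibres of $\ba$, which completes (2).

The radial ODEs can be solved for any initial value in $\bbR^{120}$. The
value lies in $\mathcal X$ iff the solution satisfies \eqref{eq:closed}
and the resulting structure on the local leaf space has this value as its
invariant at the origin. These conditions are polynomial equations, one
for each Taylor coefficient, and (3) follows. For (4), note that
\eqref{eq:cons} holds for the linear form $\sigma\cdot n$, and repeat the
argument with $Z^1_k$.
\end{proof}

\section{Homogeneous structures}

We use the following result of \cite[\S\S6.1--6.2]{BN}. A locally
homogeneous nearly integrable structure with symmetry algebra of
dimension greater than 5 is either torsion-free, and then locally
homothetic to $M_0$, $M_+$ or $M_-$, or it belongs to one of two families
of spaces $G^6/\sog(2)$. In the notation of that paper these families have
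\begin{equation}\label{eq:six}
\begin{gathered}
T=t_1\theta^1\wedge\theta^2\wedge\theta^4+t_2\theta^1\wedge\theta^3\wedge\theta^5,
\qquad\gamma^1=-b\,\theta^3,\quad\gamma^2=b\,\theta^5,\\
b=0\qquad\text{or}\qquad b=\tfrac{1}{2\sqrt3}(t_1-2t_2).
\end{gathered}
\end{equation}

A left invariant structure on a 5-dimensional Lie group is described by a
constant 3-form $T$ and a linear map $\gamma:V\to\bbR^3$, with
$\nabla_xy=E_{\gamma(x)}y$. The Lie bracket on $\la=V$, the curvature and
the derivative of $\tau$ are
\begin{equation}\label{eq:left}
\begin{aligned}
[x,y]_\la&=E_{\gamma(x)}y-E_{\gamma(y)}x-T(x,y),\\
K(x,y)&=\gamma(x)\times\gamma(y)-\gamma([x,y]_\la),\\
(\nabla_x\tau)(n)&=-\der\tau_n(\gamma(x)\times n).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:hom}
The locally homogeneous nearly integrable $\sog(3)$ structures are, up to
local equivalence and homothety, the following:
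\begin{enumerate}
\item the symmetric spaces $M_0$, $M_+$, $M_-$;
\item the two families \eqref{eq:six};
\item the group $\sug(2)\times\bbR^2$, with $\gamma=0$ and $T$ any nonzero
decomposable 3-form;
\item the solvable group $\bbR^2\ltimes\bbR^3$, with $\gamma(H_i)=0$,
$\gamma(S_i)=n_i$ and $T=-2S_1\wedge S_2\wedge S_3$.
\end{enumerate}
\end{theorem}

In (4) the brackets are $[H_j,S_i]_\la=-E_{n_i}H_j$ and
$[H_i,H_j]_\la=[S_i,S_j]_\la=0$, so the Jacobi identity holds. For the
proof of the theorem we first evaluate \eqref{eq:B} on the null conic.

\subsection{The Bianchi identity on the null conic}

The curve
\[
n(t)=(1+\tfrac14t^2)\,n_1+i(\tfrac14t^2-1)\,n_2+it\,n_3
\]
parametrises the conic $n\cdot n=0$ with one point removed. We have
\[
n\times n'=n,\quad n\times n''=n',\quad n'\times n''=n'',\qquad
n\cdot n''=-n'\cdot n'=1,
\]
and the other scalar products vanish. The matrices $X=nn^T$ and $X'$
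commute, and
\begin{gather*}
E_nX=0,\qquad E_{n'}X=-2X,\qquad E_{n''}X=-X',\\
E_nX'=2X,\qquad E_{n'}X'=-X',\qquad E_{n''}X'=-X''.
\end{gather*}
For a linear map $\gamma:V\to\bbR^3$ put $u=\gamma(N(n))$. Along the
conic let
\[
U=u\cdot n,\quad v=u\cdot n',\quad w=u\cdot n'',\qquad p=U'-v,\quad r=w-v'.
\]
Then $\gamma(X)=Un''-vn'+wn$, $\gamma(X')=pn''+rn'+w'n$ and
$\gamma(X'')\cdot n=p'+r$. Therefore
\begin{equation}\label{eq:null1}
E_{\gamma(X)}X'-E_{\gamma(X')}X=-UX''+U'X'+(4w-2v')X .
\end{equation}

Write $f(t)=\tau(n(t))=h(n(t))$ and $\ell(t)=\ell(n(t))$. Euler's formula
and $\Delta h=0$ give
\[
\grad h\cdot n=3f,\qquad\grad h\cdot n'=f',\qquad\grad h\cdot n''=\tfrac15f''.
\]
Lemma \ref{lem:T} applies to $u=\frac13\grad h+\frac32N(n)\grad\ell$, for
which $U=f$, $v=\frac13f'$ and $w=\frac1{15}f''+\frac32\ell$. So
\begin{equation}\label{eq:null2}
T(X,X')=-fX''+f'X'+(6\ell-\tfrac25f'')X .
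\end{equation}

\begin{lemma}\label{lem:null}
Every left invariant nearly integrable structure satisfies
\begin{equation}\label{eq:null}
2fr+(U-f)p'-(v+U'-2f')p-\rho U=0,
\end{equation}
where $\rho=4w-2v'+\tfrac25f''-6\ell$.
\end{lemma}

\begin{proof}
Put $\mu=U-f$. By \eqref{eq:left}--\eqref{eq:null2},
$[X,X']_\la=-\mu X''+\mu'X'+\rho X$. Hence
\[
K(X,X')\cdot n=-Ur-vp+\mu(p'+r)-\mu'p-\rho U .
\]
Also $\gamma(X')\times n=-pn'-rn$, so $(\nabla_{X'}\tau)(n)=pf'+3rf$. Take
the $X''$-component of \eqref{eq:B} with $(a,b)=(X',X)$, using
\eqref{eq:null2} for the 3-form $\nabla_{X'}T$. It reads
$K(X,X')\cdot n+(\nabla_{X'}\tau)(n)=0$, and this is \eqref{eq:null}.
\end{proof}

\subsection{Proof of Theorem \ref{th:hom}}

We may assume that the symmetry algebra has dimension exactly 5. The
structure is then locally left invariant, and $\tau\neq0$. Consider the
cubic vector fields
\[
\xi=n\times\grad\tau\ne0,\qquad\eta=n\times u .
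\]
Both are orthogonal to $n$ and to $\grad\tau$; for $\eta$ this is
\eqref{eq:cons}. Write $\xi=d\,\xi_0$, where the real polynomial $d$ is
the greatest common divisor of the components of $\xi$. Then
$\eta=e\,\xi_0$ for a polynomial $e$ of the same degree as $d$. Since
$\xi_0\cdot n=0$, this degree is at most 2.

\emph{Step 1: $\tau$ has no axis of rotational symmetry, and
$\deg d\le1$.} If $\deg d=2$, then $\xi_0$ is an infinitesimal rotation
preserving $\tau$. So suppose that $\tau$ is invariant under rotations
about $n_3$. Then we may take $\xi_0=n\times n_3$, and
$u=e\,n_3+\lambda n$ with $\lambda$ linear. As $u$ is harmonic,
$(\Delta e)n_3+2\grad\lambda=0$, so $\lambda$ is a multiple of $\zeta_3$.
Thus $\gamma$ is $\sog(2)$-equivariant modulo $n_3$. The covariant
derivative of a constant $\sog(2)$-invariant tensor depends only on
$\gamma$ modulo $n_3$, so it is again constant and invariant. Hence $\ba$
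is fixed by $\sog(2)$. Since $\ba(P)$ is one orbit, Theorem
\ref{th:finite} gives at least six symmetries, a contradiction.

\emph{Step 2: $\eta=c\,\xi$ for a constant $c$.} This is clear if
$\deg d=0$. Otherwise we may take $d=\zeta_3$. The spherical gradient of
$\tau$ vanishes on the circle $\zeta_3=0$. Being odd, $\tau$ vanishes
there to second order, so $\tau=\zeta_3^2m$ with $m$ linear. By Step 1,
$m$ is not a multiple of $\zeta_3$. Now
\[
u=e\,(2m\,n_3+\zeta_3\grad m)+\lambda n .
\]
At $t=0$ on the conic we have $U=f=f'=0$, $U'=3iem$ and $v=2iem$. There
\eqref{eq:null} reads $v^2=U'^2$, so $em$ vanishes at $n(0)=n_1-in_2$. A
real linear form vanishing at this point is a multiple of $\zeta_3$.
Hence $e$ is a multiple of $d$.

\emph{Step 3: $c=0$ or $c=\frac12$.} Since $u$ is harmonic and
$\Delta\tau=10\ell$, Step 2 gives $u=c(\grad\tau-5\ell n)$. On the conic
$u=c(\grad h-3\ell n)$, so
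\begin{gather*}
U=3cf,\qquad v=cf',\qquad p=2cf',\qquad r=-\tfrac45cf''-3c\ell,\\
\rho=\tfrac25(1-3c)f''-(12c+6)\ell .
\end{gather*}
Equation \eqref{eq:null} becomes
\begin{equation}\label{eq:c}
c\,\big[(2c-1)(6ff''-5f'^2)+15(3c+1)f\ell\,\big]=0 .
\end{equation}
By Step 1, $h\neq0$, and so $f\ne0$. Suppose that $c\neq0,\frac12$. By
\eqref{eq:c}, applied in all bases, every zero of $h$ on the conic is
multiple. There are six zeros, counted with multiplicity, and they come
in conjugate pairs. So there is one pair, of multiplicity 3. Choose the
basis so that it lies on the line $\zeta_3=0$. Then $f$ is a multiple of
$t^3$, and \eqref{eq:c} shows that $\ell$ is a multiple of $t$. Thus
$\tau$ is invariant under rotations about $n_3$, contrary to Step 1.

If $c=0$, then $\gamma=0$ and $[x,y]_\la=-T(x,y)$. The metric is
bi-invariant and $\la$ is not abelian, so $\la=\soa(3)\oplus\bbR^2$ and
$T$ is decomposable. Conversely, a decomposable $T$ satisfies the Jacobi
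identity. This is case (3).

\emph{Step 4: the case $c=\frac12$.} By \eqref{eq:c}, $\ell=0$. So
$\tau=\sum\tau_{ijk}\zeta_i\zeta_j\zeta_k$ is harmonic,
$u=\frac12\grad\tau$, and $[H_1,H_2]_\la=\frac12\sum\tau_{iii}S_i$.
Equation \eqref{eq:K3} reads
\begin{multline*}
\tfrac94(\tau_{111}\tau_{222}-\tau_{112}\tau_{122})
-\tfrac32(\tau_{111}\tau_{233}+\tau_{222}\tau_{133}+\tau_{333}\tau_{123})\\
=\tfrac92(\tau_{133}\tau_{112}-\tau_{233}\tau_{111}).
\end{multline*}
As $\tau$ is trace-free, the difference of the two sides is
$\frac34\sum_{j,k}\tau_{1jk}\tau_{2jk}$. This vanishes in every basis, so
$\sum_{j,k}\tau_{ijk}\tau_{ljk}$ is a multiple of $\delta_{il}$.

Let $n_3$ be a maximum point of $\tau$ on the sphere, and let
$\alpha=\tau(n_3)>0$. Then $\tau_{133}=\tau_{233}=0$, and the equation
gives $\tau_{123}=0$ for every choice of $n_1,n_2$. After a rotation
about $n_3$,
\[
\tau=\alpha\big(\zeta_3^3-\tfrac32\zeta_3(\zeta_1^2+\zeta_2^2)\big)
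+\kappa\,(\zeta_1^3-3\zeta_1\zeta_2^2),\qquad\kappa\ge0 .
\]
Comparing the entries $i=l=1$ and $i=l=3$ we get $2\kappa^2=\alpha^2$. So
this case contains at most one structure up to homothety. The structure
(4) has $\gamma\neq0$ and its torsion has finite stabiliser, so it is
that one. \qed

\begin{remark}
The families (3) and (4) are those of \cite[\S6.3.1 and \S6.3.3]{BN}, and
the members of (3) with rotationally symmetric torsion also occur in (2).
Every other left invariant structure, in particular any further one in
\cite{BN} or \cite{CF}, has at least six local symmetries.
\end{remark}

\section{Structures with torsion in $\bgw^2_3$}\label{sec:three}

\subsection{Quotients of the Lagrangian Grassmannian}

We write the elements of $\spa(6,\bbR)$ as
$\left(\begin{smallmatrix}\sa&\sbb\\ \scc&-\sa^T\end{smallmatrix}\right)$,
with $\sbb$ and $\scc$ symmetric. They act on columns
$(q,p)\in\bbR^3\oplus\bbR^3$ and correspond to the quadratic forms
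$\cH=p^T\sbb p+2p^T\sa q-q^T\scc q$. For a skew matrix $B=\hat\beta$ and
a symmetric matrix $C$ put
\[
J(B,C)=\begin{pmatrix}B&I\\B^2-C&B\end{pmatrix}.
\]
Its quadratic form is $|p+Bq|^2+q^TCq$. Its characteristic polynomial is
$\det(\lambda^2-2\lambda B+C)=\lambda^6+c_1\lambda^4+c_2\lambda^2+\det C$,
where
\begin{equation}\label{eq:cas}
c_1=\tr C+4|\beta|^2,\qquad
c_2=\tfrac12\big((\tr C)^2-\tr C^2\big)+4\beta^TC\beta .
\end{equation}

Fix $A\in\spa(6,\bbR)$. Let $L$ be the Grassmannian of Lagrangian
subspaces of $\bbR^6$, and let $U_A\subset L$ be the open set of those on
which $\cH_A$ is positive definite. Put
\[
Q_A=\{g\in\spg(6,\bbR):\ g^{-1}Ag=J(B,C)\text{ for some }B,C\}.
\]
The map $g\mapsto g\{q=0\}$ makes $Q_A$ a principal $\mathbf O(3)$-bundle
over $U_A$. Indeed, the Levi factor of the stabiliser of $\{q=0\}$
normalises $\sbb$ to $I$, and its unipotent radical then makes $\sa$ skew
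in a unique way. The flow $\exp(tA)$ has no fixed points in $U_A$. Let
$M_A$ be a local orbit space of this flow; it has dimension 5.

On $Q_A$ write
$\omega=g^{-1}\der g=
\left(\begin{smallmatrix}\sa&\sbb\\ \scc&-\sa^T\end{smallmatrix}\right)$.
Solving $\der J=[J,\omega]$ block by block we find
\[
\sa=\Gamma-\sbb B,\qquad\scc=B\sbb B-\tfrac12\{\sbb,C\},
\]
with $\Gamma$ skew, and
\begin{equation}\label{eq:BC}
\der B+[\Gamma,B]=\tfrac12[\sbb,C],\qquad
\der C+[\Gamma,C]=2(B\sbb C-C\sbb B).
\end{equation}
Define a coframe $(\theta,\gamma,\varphi)$ on $Q_A$, with $\theta$
trace-free, by
\[
\sbb=\theta+\varphi I,\qquad\hat\gamma=\Gamma-2\varphi B-2\{B,\theta\}.
\]
The flow preserves these forms and the functions $B$ and $C$. Its
generator has $\omega=J$, so $\theta$ and $\gamma$ vanish on it. The
element $-I\in\mathbf O(3)$ preserves all of them as well. Thus $\theta$
and $\gamma$ define an $\sog(3)$ structure with an $\soa(3)$ connection
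on $M_A$.

The upper right block of the Maurer--Cartan equation is
$\der\sbb+\Gamma\wedge\sbb+\sbb\wedge\Gamma=2\sbb B\wedge\sbb$. It shows
that the torsion $T(x,y)$ is the trace-free part of
$-2(xBy-yBx)-2\{B,[x,y]\}$. Pairing with $z$ we get
\[
T(x,y,z)=-2\tr\big(B(xyz+yzx+zxy)\big).
\]
This is cyclic and skew in $x,y$, so it is a 3-form. Its cubic is
$\tau=\frac23(n\cdot n)(\beta\cdot n)$. Hence $M_A$ is nearly integrable
with $T\in\bgw^2_3$.

\begin{theorem}\label{th:local}
Every nearly integrable structure with $T\in\bgw^2_3$ is locally
equivalent to some $M_A$. The germs of such structures are in bijection
with the pairs $(B,C)$ modulo $\sog(3)$. The local symmetry algebra has
dimension $\dim\mathfrak z-1\ge2$, where $\mathfrak z$ is the centraliser
of $J(B,C)$ in $\spa(6,\bbR)$. Its dimension is $2$ for generic $(B,C)$.
\end{theorem}

\begin{proof}
Every pair $(B,C)$ occurs: take $A=J(B,C)$. We have $\sigma=\frac23\beta$,
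and \eqref{eq:BC} gives $\nabla_xB=\frac12[x,C-4B^2]$. The curvature is an
equivariant polynomial, the sum of a term linear in $C$ and a term
quadratic in $B$. If $B=0$ and $C=\lambda I$, then $B$ and $C$ are
constant by \eqref{eq:BC}. In that case the upper left block of the
Maurer--Cartan equation gives
$\der\Gamma+\Gamma\wedge\Gamma=\lambda\,\theta\wedge\theta$. Hence
$s=\frac13\tr C+\mathrm{const}\cdot|\beta|^2$ in general.

So $(B,C)\mapsto(\sigma,\nabla\sigma,s)$ is a diffeomorphism of $\bbR^9$,
and Theorem \ref{th:finite}(4) applies. The kernel of $\der J=[J,\omega]$
on $Q_A$ is $\mathfrak z$, and it contains the direction of the flow.
Finally, $\spa(6,\bbR)$ has rank 3, and $J(0,C)$ is regular when $C>0$
has distinct eigenvalues.
\end{proof}

In \cite[\S8.2]{BN} it is stated that the CR structure $\mathcal J_0$ on
the twistor bundle is integrable iff $T\in\bgw^2_3$ and the 9-dimensional
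component of $K$ vanishes. Neither $C$ nor $B\otimes B$ has such a
component. So the second condition follows from the first, as was found
in split signature in \cite{GN}.

\begin{corollary}
The nearly integrable structures whose twistor CR structure
$\mathcal J_0$ is integrable are, locally, exactly the spaces $M_A$.
\end{corollary}

\subsection{Complete structures}

By Theorem \ref{th:local}, $B$ and $C$ are globally defined tensor fields
on any structure with $T\in\bgw^2_3$, and $c_1,c_2,\det C$ are constant.

\begin{theorem}\label{th:global}
Consider nearly integrable structures with $T\in\bgw^2_3$.
\begin{enumerate}
\item If $M$ is complete and $T\not\equiv0$, then $C\ge0$ everywhere.
\item Each pair $(B,C)$ with $C\geq0$ is the germ of a unique complete
simply connected structure. This structure is compact iff $C>0$.
\item The compact simply connected structures form a family
$W(\omega_1,\omega_2,\omega_3)$, $0<\omega_1\le\omega_2\le\omega_3$. Its
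members are pairwise inequivalent, and all are diffeomorphic to
$\sug(3)/\sog(3)$. The symmetry algebra has dimension $8$, $4$ or $2$
according as the $\omega_j$ take one, two or three distinct values. In
the last two cases the structure is not locally homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For a unit vector $n$ consider the vector field on $P$ with
$\theta=N(n)$ and $\hat\gamma=-\frac23B-2\{B,N(n)\}$. It corresponds to
$\sbb=nn^T$, $\Gamma=0$. Its orbits project to curves of speed
$1/\sqrt3$, so they exist for all time. By \eqref{eq:BC}, along them
$\nu=n^TCn$ and $\beta\cdot n$ are constant, and
$(Bn)'=\frac12(\nu n-Cn)$, $(Cn)'=2\nu Bn$. Hence
\begin{equation}\label{eq:osc}
(Bn)''=-\nu\,Bn,\qquad|\beta|^2=|Bn|^2+(\beta\cdot n)^2 .
\end{equation}

We first show that $\beta$ is bounded. Where $\beta\neq0$, let $k$ be the
trace of the quadratic form $C$ restricted to $\beta^\perp$, and put
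$y=4|\beta|^2+k$. By \eqref{eq:cas}, the diagonal entry of $C$ in the
direction of $\beta$ is $c_1-y$, and
\[
c_2\le\tfrac14k^2+(c_1-y)y .
\]
If $k\ge-2|\beta|^2$, then $|k|\le y$ and $2|\beta|^2\le y$. So
$c_2\le c_1y-\frac34y^2$, and $|\beta|$ is at most a constant $R$
depending only on $c_1,c_2$.

Suppose that $|\beta|=\beta_0>R$ at some point. Then $k<-2\beta_0^2$, so
there is a unit vector $n\perp\beta$ with $\nu<-\beta_0^2$. Follow the
corresponding orbit in a direction in which $|\beta|^2$ has nonnegative
initial derivative. By \eqref{eq:osc},
$(|\beta|^2)''\geq2\beta_0^2|\beta|^2$, so
$|\beta|^2\ge\beta_0^2\cosh(\sqrt2\beta_0t)$. Thus $|\beta|\ge2\beta_0$ at
time $2/\beta_0$. Repeating this, we get a curve of finite length on
which $\beta$ is unbounded. This contradicts completeness, so
$|\beta|\le R$.

Now suppose that $C$ has a negative eigenvalue at some point. Then
$\nu<0$ for an open set of $n$. For each of them the bounded solution
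$Bn$ of \eqref{eq:osc} is zero, so $B=0$ at that point. Hence $B$
vanishes on a nonempty open set, and $T\equiv0$ by analyticity.

(2) Uniqueness follows from analyticity \cite[Ch.~VI, \S6]{KN}. Let
$A=J(B,C)$ with $C\geq0$, so that $\cH_A\ge0$. Then $C\ge0$ on all of
$Q_A$, and $B$ and $C$ are bounded there because $c_1$ is constant. If
$c_1=0$ we get $M_0$, so let $c_1>0$. A semidefinite quadratic form can
be brought by a symplectic transformation to the form
$\sum_{j\le l}\omega_j(p_j^2+q_j^2)+\sum_{l<j\le l'}p_j^2$ with
$\omega_j>0$ \cite[Theorem 21.5.3]{Ho}. Here $\sum\omega_j^2=c_1$, so
after conjugating $A$ we have $\cH_A\ge\omega_1(p_1^2+q_1^2)$.

Identify $\bbR^6$ with $\bbC^3$ by $p+iq$. The universal cover of
$L=\mathbf U(3)/\mathbf O(3)$ is $\bbR\times W$, where
$W=\sug(3)/\sog(3)$, with covering map
$(\vartheta,u)\mapsto e^{i\vartheta/3}u\bbR^3$. Along the lifted flow of
$A$, the derivative of $\vartheta$ is the Euclidean trace of $\cH_A$ on
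the Lagrangian subspace. This is clear at $\bbR^3$, and holds elsewhere
by $\mathbf U(3)$-invariance. The trace of $p_1^2+q_1^2$ on any
Lagrangian subspace is 1, so $\vartheta'\ge\omega_1$. Every orbit
therefore crosses $\{0\}\times W$ once, transversally.

Consequently the orbit space of the preimage of $U_A$ is an open subset
of $W$, and it carries the structure $M_A$. Its geodesics are the
projections of the curves in $Q_A$ with $\theta$ constant and
$\gamma=\varphi=0$. On such a curve $g^{-1}g'$ is a polynomial in $B$ and
$C$, hence bounded. As $Q_A$ is closed in $\spg(6,\bbR)$, the curve
exists for all time, and $M_A$ is complete. The required structure is the
universal cover of the appropriate component.

If $C>0$, then $U_A=L$ and $M_A=W$. Otherwise $\cH_A$ has a null vector,
which lies in some Lagrangian subspace. Then $M_A$ is a proper open
subset of $W$, and no component of it is compact.

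(3) A compact simply connected structure with $T\equiv0$ is homothetic to
$M_+$, and then $C$ is a positive multiple of $I$. So by (1) and (2) we
always have $\cH_A>0$. Up to conjugacy
$\cH_A=\sum_{j=1}^3\omega_j(p_j^2+q_j^2)$, and we denote the resulting
structure by $W(\omega_1,\omega_2,\omega_3)$. The characteristic
polynomial $\prod(\lambda^2+\omega_j^2)$ is an invariant of it. The
centraliser of $A$ is $\mathfrak u(3)$,
$\mathfrak u(2)\oplus\mathfrak u(1)$ or $\mathfrak u(1)^3$, and Theorem
\ref{th:local} gives the dimensions.
\end{proof}

\section{Inhomogeneous examples of other types}\label{sec:further}

\begin{lemma}\label{lem:crit}
Suppose that an $\sog(3)$ structure has an $\soa(3)$ connection $\nabla'$
with torsion $T'(x,y)=\phi([x,y])$, where $\phi:\soa(3)\to V$. Then it is
nearly integrable. The tensor $\nabla'-\nabla$ is linear in $\phi$, and
$\tau$ is the image of the cubic $\psi(n)=\tr(\hat n^2\phi(\hat n))$ under
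a fixed equivariant linear isomorphism.
\end{lemma}

\begin{proof}
The formula for the contorsion of $\nabla'$ shows that
$(\nabla^{LC}_v\ten)(v,v,v)$ is a constant multiple of
$\langle T'(v,(v^2)_0),v\rangle$, where $(v^2)_0$ is the trace-free part
of $v^2$. This vanishes, since $v$ commutes with $(v^2)_0$. Write
$\nabla'=\nabla+E_\gamma$, so that
\[
T'(x,y)=T(x,y)+E_{\gamma(x)}y-E_{\gamma(y)}x .
\]
By the uniqueness of $\nabla$, both $T$ and $\gamma$ are equivariant
linear functions of $\phi$. The space of all $\phi$ has irreducible
summands of dimensions 3, 5 and 7. If $T=0$, then
$\gamma(N(n))\cdot n\equiv0$ by \eqref{eq:delta}. So $\gamma$, and with it
$\phi$, lies in the 5-dimensional summand. Thus $\phi\mapsto\tau$ is onto,
with this summand as kernel. The same is true of $\phi\mapsto\psi$.
\end{proof}

Let $G=\slg(3,\bbR)$ and $\mathfrak g=\soa(3)\oplus V$. Let
$R:\mathfrak g\to\mathfrak g$ be a Rota--Baxter operator of weight $\mu$:
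\[
[R\xi,R\eta]=R\big([R\xi,\eta]+[\xi,R\eta]+\mu[\xi,\eta]\big).
\]
Put $R_g=\Ad_g^{-1}R\Ad_g$ and $D_g=1+\pr_VR_g|_V$. Where $D_g$ is
invertible, the form $\theta=D_g^{-1}\pr_V(g^{-1}\der g)$ defines an
$\sog(3)$ structure on $G/\sog(3)$. The vector fields
$X_x(g)=g\,(x+R_gx)$, $x\in V$, satisfy $\theta(X_x)=x$ and span the
horizontal distribution of an $\soa(3)$ connection. The derivative of
$R_g$ along $g\xi$ is $[R_g,\operatorname{ad}\xi]$. Therefore
\begin{align*}
g^{-1}[X_x,X_y]&=[x,y]-[R_gx,R_gy]+R_g\big(2[x,y]+[R_gx,y]+[x,R_gy]\big)\\
&=[x,y]+(2-\mu)R_g[x,y].
\end{align*}
Lemma \ref{lem:crit} applies with
\begin{equation}\label{eq:phi}
\phi(\hat n)=-(2-\mu)\,D_g^{-1}\pr_VR_g\hat n ,
\end{equation}
so the structure is nearly integrable.

\begin{theorem}\label{th:further}
\begin{enumerate}
\item There is a complete nearly integrable structure on $\bbR^5$ with
$T\in\bgw^2_7$ which is not locally homogeneous.
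\item There are nearly integrable structures with no nonzero local
infinitesimal symmetry.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Y$ be a nilpotent matrix of rank one. The operator
$R\xi=\tr(Y\xi)Y$ has weight 0. In a suitable basis
$Y_g=\Ad_g^{-1}Y=r\,n_1n_3^T$, where $r>0$ is a nonconstant function on
$G/\sog(3)\cong\bbR^5$. Then $D_gx=x+\frac12r^2\langle S_2,x\rangle S_2$
is invertible everywhere, and \eqref{eq:phi} gives
\[
\psi=\frac{4r^2}{2+r^2}\,\zeta_1\zeta_2\zeta_3 .
\]
This cubic is harmonic, so $T\in\bgw^2_7$, and $|T|$ is not constant.
Since $R_gx$ commutes with $Y_g$, we have $X_xY_g=[Y_g,x]$. So
$\der\log r$ is bounded. On a curve of finite length $D_g$ is therefore
bounded, and the curve also has finite length in $M_-$. Hence the metric
is complete.

(2) Let $\Pi$ be the projection of $\mathfrak g$ on $\soa(3)$ along the
upper triangular matrices. Both summands are subalgebras, so
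$R=\epsilon\Pi$ has weight $-\epsilon$. For small $\epsilon$ the structure
is defined near $g=1$. As $\epsilon\to0$, the vector fields dual to
$\theta$ and to the characteristic connection form converge, with all
derivatives, to a left invariant frame on $G$. In the same sense
\[
\epsilon^{-1}\psi(n)\to-2F(\Ad_g\hat n),\qquad F(\eta)=\tr(\eta^2\,\Pi\eta).
\]
Symmetries preserve $\psi$ and its iterated derivatives along these
vector fields. So it suffices to show that the differentials at $g=1$ of
the functions $g\mapsto F(\Ad_g\hat n)$ and of their iterated left
invariant derivatives span $\mathfrak g^*$. Eight of the corresponding
invariants are then independent for small $\epsilon\ne0$, and Theorem
\ref{th:finite}(2) applies.

Suppose that all these differentials vanish on $\xi\in\mathfrak g$. The
right invariant field of $\xi$ commutes with the left invariant ones. By
analyticity it annihilates the functions $F(\Ad_g\hat n)$. So the cubic
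$(\xi F)(\eta)=\der F_\eta([\xi,\eta])$ vanishes on all conjugates of
$\soa(3)$. These contain an open subset of the smooth part of the
irreducible hypersurface $\det\eta=0$, so $\xi F$ is a multiple of
$\det$. As $\det$ is invariant, complete reducibility gives $\xi F=0$.

For $j<i$ let $\mathfrak b\cong\mathfrak{gl}(2,\bbR)$ be the subalgebra
spanned by the diagonal matrices and the entries $(i,j)$ and $(j,i)$. It
is the fixed algebra of conjugation by a diagonal matrix of signs, and
this conjugation preserves $F$. Hence the $\mathfrak b$-component $\xi'$
of $\xi$ also annihilates $F$. On $\mathfrak b$,
\[
F(\eta)=(\eta_{ii}+\eta_{jj})\,\eta_{ij}\,(\eta_{ji}-\eta_{ij}).
\]
So $\xi'$ normalises both the upper triangular and the symmetric matrices
in $\mathfrak b$, which forces it to be central in $\mathfrak b$. Thus
$\xi_{ij}=\xi_{ji}=0$ and $\xi_{ii}=\xi_{jj}$ for all $j<i$, and $\xi=0$.
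\end{proof}

\end{document}
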